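# Khovanov homology, symmetric closures and an obstruction to mutation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an open problem whether the unreduced rational Khovanov homology of knots is invariant under Conway mutation. We do not settle it. We show that mutation never raises the rank for a class of symmetric closures, and we compute the drop as an explicit sum of squares. For a tangle with an unknotted closure, a single pair of knots therefore decides rank invariance for all closures at once. We also construct an explicit complex that satisfies the standard necessary conditions on tangle invariants listed below, and for which the drop is 4. Those conditions alone cannot imply mutation invariance.

## 1. Introduction

> *Plus ça change, plus c'est la même chose.* (Alphonse Karr, 1849)

Conway mutation preserves the Jones polynomial, and it is natural to ask the same of its categorification. Over 𝔽₂ the answer for knots is yes, by Bloom [Bl] and Wehrli [W2]. For links it is no [W1].

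Kotelskiy, Watson and Zibrowius describe the Bar-Natan complex [BN] of a four-ended tangle by immersed curves with local systems. They show that mutation changes only signs in the local systems [KWZ1]. They then restrict which curves occur [KWZ2], and prove a mutation invariance theorem for the reduced theory over any field [KWZ3]. On the other hand, Sano's operator on Khovanov homology does distinguish mutants [S]. To our knowledge, the question for the unreduced homology groups of knots is open in every characteristic other than 2.

**We neither prove invariance nor give a pair of knots that violates it.** We prove the two theorems below.

Fix a field k of characteristic not 2, and write Kh for unreduced Khovanov homology over k. For a Conway tangle T, let T^σ be its image under one of the three mutations σ, and let mT be its mirror. Let τ add a crossing at two adjacent ends of T. Let T̂ be the closure that caps off those two ends and also the other two. Put

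$$K_n=mT\cup\tau^nT,\qquad K_n^\sigma=mT\cup\tau^n(T^\sigma).$$

These are mutants. If T̂ is a knot and n is odd, they are knots.

**Theorem 1.1.** Suppose that n = 0, or that T̂ is the unknot.

1. The number Δ_σ(T) = dim Kh(K_n) − dim Kh(K_n^σ) is the sum of squares (3.1). In particular, it is non-negative and independent of n.
2. We have Δ_σ(T) = 0 if and only if dim Kh(T′∪T) = dim Kh(T′∪T^σ) for every Conway tangle T′.

The hypothesis holds when T is the 2-cable of a long knot J. In that case K_n is a two-strand cable of J # −J. A mutation that turns T upside down reverses the orientation of one summand, and by the theorem it cannot raise the rank.

Our second result shows that the sum of squares does not vanish for formal reasons. The notation is explained in Section 2.

**Theorem 1.2.** For each λ ∈ k^× there is an indecomposable bigraded complex Γ_λ with 30 generators such that:

1. Mor(•, Γ_λ) is acyclic.
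2. The central elements x and y have null-homotopies ξ_x and ξ_y on Γ_λ, and the maps (z ± y)ξ_x and (z ± x)ξ_y are null-homotopic.
3. The cone of H on Γ_λ is a direct sum of special curves, and it does not depend on λ.
4. H² is null-homotopic on Γ_λ.
5. The mutation x ↦ −x sends Γ_λ to Γ_{−λ}. For the complex ○ ⊕ Γ_λ, the difference in Theorem 1.1 equals 4.

Conditions (1)–(3) are tests that a closed component must pass:

- Condition (1) is forced by an unknotted closure.
- Condition (2) gives the first two identities for sliding a dot along a strand (compare [S]), for the connectivities on both sides of a Conway sphere in a knot.
- Condition (3) is the linearity constraint of [KWZ2].

By (3), reduced homology cannot see λ. By (5), unreduced homology can. Corollary 4.2 states what remains to be found for a counterexample.

## 2. Tangles, strings and bands

### 2.1. The algebra

Let 𝓑 be the path algebra with vertices ○ and •, an arrow S in each direction, a loop z at ○ and a loop x at •. The relations are

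$$zS=Sz=xS=Sx=0.$$

Put y = S². The elements x, y, z are central, and their pairwise products vanish. After rescaling the loops by signs, Bar-Natan's parameter is H = x + y + z. Hence

$$H^2=x^2+y^2+z^2. \tag{2.1}$$

The quantum degree of S is 1, and that of x, y, z is 2.

The two vertices are the two crossingless tangles. We let • be the one whose closure with T is T̂, and we place the basepoint away from the two ends twisted by τ.

A *complex* is a finite bigraded complex of projective 𝓑-modules. We draw it as a graph whose vertices are generators and whose arrows are the entries of the differential. An arrow labeled a raises the homological degree by 1 and the quantum degree by deg a.

### 2.2. The results we use

A pointed Conway tangle T has a complex D(T), well defined up to homotopy. The following facts are from [KWZ1]. Fact (F2) goes back to Naot [N].

**(F1) Pairing.** Up to a grading shift, the reduced Bar-Natan complex of mT₁ ∪ T₂ is homotopy equivalent over k[H] to Mor(D(T₁), D(T₂)).

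**(F2) Unreduced homology.** Since char k ≠ 2, Kh is the homology of the reduced Bar-Natan complex modulo H².

**(F3) Mutation.** The three mutations act on D(T) by the three nontrivial automorphisms (x, z) ↦ (±x, ±z) that fix S. We denote these automorphisms by σ as well.

**(F4) Classification.** Every complex is homotopy equivalent to a direct sum of *strings* and *bands*.

- A string is a path whose labels alternate between powers of S and powers of a loop.
- A band δ_X is a primitive cyclic word δ of the same kind, with a local system X ∈ GL_r(k).
- The endomorphisms of a string have infinite-dimensional homology.
- The morphisms between a band and any complex have finite-dimensional homology.

Fix an orientation of each cyclic word. Then

$$\dim H^*\mathrm{Mor}(\delta_X,\delta'_Y)=i(\delta,\delta')\dim X\dim Y+2\,[\delta=\delta']\,\hom(X,Y). \tag{2.2}$$

Here i(δ, δ′) depends only on the words, and hom(X, Y) is the dimension of the space of linear maps intertwining X and Y.

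### 2.3. Three consequences

The automorphism σ fixes every string up to isomorphism, since signs along a path can be absorbed into the generators. It sends δ_X to δ_{±X}. We call δ *odd* for σ if the sign is −1. For σ: x ↦ −x, this means that the exponents of x in δ have odd sum.

For complexes M and N, put

$$\langle M,N\rangle=\dim H^*\bigl(\mathrm{Mor}(M,N)\otimes_{k[H]}k[H]/H^2\bigr),\qquad \overline M=\mathrm{Cone}(H^2\colon M\to M).$$

By (F1) and (F2), dim Kh(mT₁ ∪ T₂) = ⟨D(T₁), D(T₂)⟩.

**Lemma 2.1.** The complex $\overline M$ is a sum of bands, and

$$\langle M,N\rangle=\tfrac12\dim H^*\mathrm{Mor}(\overline M,\overline N),\qquad \langle\sigma M,\sigma N\rangle=\langle M,N\rangle .$$

*Proof.* The complex Mor(M, N) is finitely generated and free over k[H]. Up to shift, $\mathrm{Mor}(\overline M,\overline N)$ is obtained from it by taking the cone of H² twice.

The first cone has homology of dimension ⟨M, N⟩. On that cone H² is null-homotopic, so the second cone doubles the dimension. This gives the first formula.

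Taking N = M shows that $\overline M$ has finite-dimensional endomorphism homology, so it has no string summands. The second formula holds because σ fixes H², by (2.1). ∎

**Lemma 2.2.** If Mor(•, C) is acyclic, then τC is homotopy equivalent to a shift of C.

*Proof.* A crossing is the cone of a saddle. So τC is the cone of a map between a shift of C and a shift of the complex C′ obtained by attaching the turnback • to the two twisted ends.

The complex C′ is the union of a new arc and the two-ended complex obtained by capping those ends of C. After delooping, this two-ended complex is Mor(•, C) up to shift, viewed as a complex of free k[H]-modules. It is bounded and acyclic, hence contractible. Therefore C′ is contractible. ∎

## 3. Symmetric closures

Write D(T) ≃ A ⊕ C, where A is a sum of strings and C is a sum of bands. Decompose $\overline C$ into bands and forget their grading shifts. For each word δ, let X_δ be the direct sum of the local systems that occur on δ.

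For μ in the algebraic closure of k, let n_r(δ, μ) be the number of Jordan blocks of X_δ with eigenvalue μ and size at least r. We will show that

$$\Delta_\sigma(T)=\frac12\sum_{\delta\ \mathrm{odd}}\ \sum_{\mu}\ \sum_{r\ge1}\bigl(n_r(\delta,\mu)-n_r(\delta,-\mu)\bigr)^2. \tag{3.1}$$

*Proof of Theorem 1.1.* We first claim that, up to shift,

$$\tau^nC\simeq C,\qquad \tau^n\sigma C\simeq\sigma C.$$

There is nothing to prove if n = 0. If T̂ is the unknot, then (F1) gives H*Mor(•, D(T)) ≅ k[H]. The homology of Mor(•, C) is a finite-dimensional summand of this k[H]-module, so it is zero. Since σ fixes •, the same holds for σC. The claim now follows from Lemma 2.2.

Since σA ≅ A, we obtain

$$\dim Kh(K_n)-\dim Kh(K_n^\sigma)=\langle A\oplus C,\,C\rangle-\langle A\oplus C,\,\sigma C\rangle .$$

By Lemma 2.1, ⟨A, σC⟩ = ⟨σA, C⟩ = ⟨A, C⟩. So the difference is ⟨C, C⟩ − ⟨C, σC⟩.

Now apply Lemma 2.1 and (2.2). The terms involving i(δ, δ′) cancel, because σ changes neither the words nor the dimensions of the local systems. This leaves

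$$\sum_{\delta\ \mathrm{odd}}\bigl(\hom(X_\delta,X_\delta)-\hom(X_\delta,-X_\delta)\bigr).$$

Two Jordan blocks of sizes a and b have a space of intertwiners of dimension min(a, b) if their eigenvalues agree, and of dimension 0 otherwise. So the term for δ is

$$\sum_{\mu,r}n_r(\delta,\mu)\bigl(n_r(\delta,\mu)-n_r(\delta,-\mu)\bigr).$$

Averaging this with the same sum under μ ↦ −μ gives (3.1). This proves (1).

For (2), suppose that (3.1) vanishes. Then X_δ is conjugate to −X_δ for every odd δ. For any complex M, the complex $\overline M$ is a sum of bands, so Lemma 2.1 and (2.2) give ⟨M, C⟩ = ⟨M, σC⟩. We also have ⟨M, A⟩ = ⟨M, σA⟩. Taking M = D(mT′) gives

$$\dim Kh(T'\cup T)=\dim Kh(T'\cup T^\sigma).$$

Conversely, this equality for T′ = mT says that Δ_σ(T) = 0. ∎

The proof of (1) uses only that D(T) is a complex whose bands pair trivially with •. So it also applies to abstract complexes with that property.

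## 4. An odd band

> *Things are seldom what they seem.* (W. S. Gilbert, 1878)

### 4.1. The complex

For j ≥ 1, let U_j be the string

$$\circ\xrightarrow{S}\bullet\xrightarrow{x}\bullet\xrightarrow{y}\bullet\xrightarrow{x}\cdots\xrightarrow{x}\bullet\xrightarrow{S}\circ$$

with 2j generators of type •. It has j arrows labeled x. From its first generator to its last, the bidegree changes by (2j+1, 4j). This is a truncation of the two-strand Cooper–Krushkal projector [CK], closed off by a second saddle.

**Definition 4.1.** Let Γ_λ be the band

$$g_0\xrightarrow{z^2}g_1\overset{U_2}{\Longrightarrow}g_2\xleftarrow{\lambda z}g_3\overset{U_1}{\Longrightarrow}g_4\xleftarrow{z}g_5\overset{U_2}{\Longrightarrow}g_6\xrightarrow{z^2}g_7\overset{U_6}{\Longleftarrow}g_0 .$$

The generators g_i have type ○. Each double arrow stands for a copy of the indicated string, pointing in the indicated direction.

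Composable labels have product zero, so d² = 0. Along the long route from g₀ to g₇, the bidegree changes by

$$(1,4)+(5,8)-(1,2)+(3,4)-(1,2)+(5,8)+(1,4)=(13,24).$$

This equals the change along U₆, so Γ_λ is bigraded.

The complex has 8 + 22 = 30 generators. Its word is primitive because U₆ occurs only once, so it is indecomposable.

### 4.2. Proof of Theorem 1.2

**(1)** The loop z annihilates all paths between • and ○. So Mor(•, Γ_λ) is the direct sum of the complexes Mor(•, U_j) for the four strings in Definition 4.1. With P = k[x, y]/(xy), each of these is

$$0\to Sk[y]\xrightarrow{S}P\xrightarrow{x}P\xrightarrow{y}\cdots\xrightarrow{x}P\xrightarrow{S}Sk[y]\to0 .$$

This sequence is exact. The first map is injective with image (y), the kernel of x is (y), and the kernel of y is (x). The last map is surjective with kernel (x).

**(2)** Define ξ_x by reversing every arrow labeled x and giving it the label 1. Define ξ_y by reversing every arrow labeled y, with label 1, and every arrow labeled S, with label S.

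All arrows within a copy of U_j point the same way, and S composes to zero with z. It follows that

$$d\xi_x+\xi_xd=x,\qquad d\xi_y+\xi_yd=y,\qquad z\xi_x=z\xi_y=0 .$$

Number the generators of a copy of U_j as p₀, …, p_{2j+1}. Given scalars c₂, …, c_{2j+1}, let v send p_m to c_m p_{m−2}. The label is S for m = 2 and m = 2j+1, and 1 otherwise.

The only components of dv − vd go from p_m to p_{m−1}, for 2 ≤ m ≤ 2j. They equal (c_m − c_{m+1})y for even m, and (c_m − c_{m+1})x for odd m. The map v composes to zero with the arrows labeled by powers of z.

Choose the differences c_m − c_{m+1} to be 1 for even m and 0 for odd m. Then dv − vd = yξ_x. The opposite choice gives dv − vd = xξ_y. This proves (2).

**(3)** By (2), H is homotopic to z on Γ_λ. Write d = d₀ + zΦ, where d₀ consists of the arrows in the four strings U_j, and Φ has the components

$$g_0\xrightarrow{z}g_1,\qquad g_3\xrightarrow{\lambda}g_2,\qquad g_5\xrightarrow{1}g_4,\qquad g_6\xrightarrow{z}g_7 .$$

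We have Φ² = 0. We also have d₀Φ = Φd₀ = 0. For the components labeled z, this is the relation zS = Sz = 0. For the other two, note that no arrow of d₀ leaves g₂ or g₄, and none enters g₃ or g₅.

The cone of z is Γ_λ ⊗ Λ[θ] with differential d₀ + zΦ + z∂_θ. Conjugation by 1 ± θΦ, with the appropriate sign, removes the term zΦ. Hence, up to shifts,

$$\mathrm{Cone}(H\colon\Gamma_\lambda\to\Gamma_\lambda)\simeq\bigoplus_{j=2,1,2,6}\mathrm{Cone}(z\colon U_j\to U_j).$$

The summands are special curves in the sense of [KWZ2], and they do not involve λ.

**(4)** By (2) and (2.1), it suffices to find a null-homotopy of z². Name the generators of type • in the order of the arrows:

- a₁, …, a₄ between g₁ and g₂;
- e₁, …, e₄ between g₅ and g₆;
- b₁, …, b₁₂ between g₀ and g₇.

Let h have the components

$$g_1\xrightarrow{1}g_0,\qquad g_2\xrightarrow{z/\lambda}g_3,\qquad g_4\xrightarrow{z}g_5,\qquad g_7\xrightarrow{1}g_6,$$

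$$a_i\xrightarrow{(-1)^i}b_i,\qquad g_2\xrightarrow{-S}b_5,\qquad b_{8+i}\xrightarrow{(-1)^{i+1}}e_i,\qquad b_8\xrightarrow{-S}g_5\qquad(1\le i\le4).$$

The first row contributes z² to dh + hd on every g_i. It also contributes two unwanted terms, g₁ → b₁ and b₁₂ → g₆, both labeled S.

The first unwanted term cancels against g₁ → a₁ → b₁. The terms a_i → b_{i+1} cancel in pairs by the alternating signs. In the last such pair, a₄ → b₄ → b₅ has label y, while a₄ → g₂ → b₅ has label −S².

The second unwanted term cancels against b₁₂ → e₄ → g₆. The terms b_{7+i} → e_i cancel in pairs in the same way. In the last such pair, b₈ → b₉ → e₁ has label y, while b₈ → g₅ → e₁ has label −S².

Every remaining composite is a product of S with x or z, so it vanishes. Thus dh + hd = z².

**(5)** The word of Γ_λ has 2 + 1 + 2 + 6 = 11 arrows labeled x. So it is odd for x ↦ −x, and this mutation sends Γ_λ to Γ_{−λ}.

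By (4), $\overline{\Gamma_\lambda}$ is a sum of two shifts of Γ_λ. Its local system therefore has two Jordan blocks of size 1 with the same eigenvalue. By (1), formula (3.1) applies to ○ ⊕ Γ_λ for every n, and it gives ½(2² + 2²) = 4. ∎

### 4.3. What remains

**Corollary 4.2.** Let T be a Conway tangle such that T̂ is the unknot, and let C be the sum of the bands of D(T). Suppose that for some λ the bands Γ_λ and Γ_{−λ} occur in $\overline C$ with different total multiplicities. Then for every odd n, the knot K_n has a Conway mutant whose Khovanov homology over k has strictly smaller dimension.

*Proof.* Take the mutation x ↦ −x. The multiplicity of Jordan blocks of size 1 is n₁ − n₂. So for the word of Γ_λ, one of the terms with r = 1 or r = 2 in (3.1) is nonzero. ∎

We do not know whether such a tangle exists. Within the class of tangles with an unknotted closure, Theorem 1.1 shows that it suffices to test the single pair K₁, K₁^σ for each tangle and mutation. Theorem 1.2 shows that a proof of invariance must use information beyond conditions (1)–(3).
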